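\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\p{\partial}
\def\B{{\mathcal B}}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\pf{\par\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\vskip8pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Global existence and the lifespan for compressible Euler equations
with scale-invariant damping, vorticity and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider small, compactly supported perturbations of a gas at rest, governed by the
compressible Euler equations with the friction $\mu/(1+t)$ in dimensions $n=2,3$.
Hou and Yin proved global existence for $\mu>3-n$ when the flow is isentropic and
irrotational. We remove both restrictions for every $\mu>1$.

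In two dimensions, and only there, the threshold for sound waves coincides with the
threshold for vortices. It follows that $\mu=1$ is the critical value for general data
in the plane. We also show that the lifespan at this value is of order $\exp(C/\e)$,
where $\e$ is the size of the data.
\end{abstract}

\section{Introduction}

This paper deals with a polytropic gas under a friction which decays at the
scale-invariant rate:
\begin{equation}\label{IVP}
\left\{
\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
\displaystyle(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=-\frac{\mu}{1+t}\rho u,\\
s_t+u\cdot\nabla s=0,\qquad P=\gamma^{-1}\rho^\gamma e^{s},\\
(\rho,u,s)(x,0)=(1+\e\rho_0(x),\ \e u_0(x),\ \e s_0(x)),\quad x\in\R^n.
\end{array}
\right.
\end{equation}
Here $\rho,u,s,P$ are the density, the velocity, the entropy and the pressure,
$\gamma>1$, $\mu>0$, $(\rho_0,u_0,s_0)\in C_0^\infty(\R^n)$, and $\e>0$ is small.
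The flow is isentropic if $s_0\equiv0$. We call it irrotational if, in addition,
$\curl u_0\equiv0$. The lifespan $T(\e)$ is the maximal existence time of the smooth
solution with $\rho>0$.

Small perturbations can break down when there is no friction (Sideris \cite{S85}),
whereas a constant friction prevents this (Sideris, Thomases and Wang \cite{STW}).
For isentropic flows with the coefficient $\mu(1+t)^{-\lambda}$ in dimensions two and
three, Hou and Yin \cite{HY} proved global existence for $0\le\lambda<1$ and blow-up for
$\lambda>1$. In the remaining case $\lambda=1$, their results suggest that
\begin{equation}\label{conj}
\left\{
\begin{array}{lll}
\mu>3-n&\Longrightarrow&T(\e)=\infty,\\
0<\mu\le3-n&\Longrightarrow&T(\e)<\infty\ \mbox{for suitable data}.
\end{array}
\right.
\end{equation}

For $n=1$, where there is no vorticity, the isentropic case of (\ref{conj}) is due to
Pan \cite{Pan1,Pan2}; see also Sugiyama \cite{Sug}. For $n=2$, the second line was proved
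in \cite{HY}. Lai and Schiavone \cite{LS} later gave upper bounds of the lifespan which
they conjectured to be optimal. The first line, however, was obtained for $n=2,3$ only for
{\it irrotational} flows, by Hou and Yin \cite{HY} and by Hou, Witt and Yin \cite{HWY}.
If $\mu>2$, the decay $(1+t)^{-\mu/2}$ produced by the friction alone is integrable, and no
dispersion is needed. In that range, isentropic flows with vorticity are covered by the
work of Crin-Barat, Pan, Shou and Zhu \cite{CPSZ}. To our knowledge, global existence with
vorticity has remained open for $\mu\le2$, and we know of no multi-dimensional global
result for (\ref{IVP}) with non-constant entropy.

Two mechanisms compete in this problem. Sound waves decay like $t^{-(n-1+\mu)/2}$, which
is integrable if and only if $\mu>3-n$. Vortices do not disperse. They decay like
$t^{-\mu}$, which is integrable if and only if $\mu>1$. These thresholds agree exactly when
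$n=2$. Imai, Kato, Takamura and Wakasa \cite{IKTW} met a coincidence of the same kind for
the semilinear wave equation with this damping. There the wave-like and the heat-like
critical exponents agree for $n=\mu=2$, and the sharp lifespan is found by weights which
give different decay rates near the light cone and inside it. See \cite{LST,NP} for further
work on the semilinear problem.

For (\ref{IVP}), we prove that
\begin{equation}\label{goal1}
T(\e)=\infty\quad\mbox{for}\ \mu>1,\ n=2,3,
\end{equation}
with no assumption on the vorticity or the entropy. For $n=2$ we also prove that
\begin{equation}\label{goal2}
T(\e)\sim\left\{
\begin{array}{ll}
\exp(C\e^{-1})&\mbox{for}\ \mu=1,\\
C\e^{-2/(1-\mu)}&\mbox{for}\ 0<\mu<1\ \mbox{if}\ \curl u_0\equiv0.
\end{array}
\right.
\end{equation}
This means that both a lower and an upper bound of the stated form hold, the upper one
under sign conditions on the data. Thus (\ref{conj}) is true in two dimensions for general
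data, and the critical lifespan is determined. The new parts are (\ref{goal1}) and the
lower bounds. The upper bounds are known for isentropic flows \cite{LS}, and we include a
short proof which allows entropy.

Two questions are not settled here. For $n=2$, $\mu<1$ and $\curl u_0\not\equiv0$, our
lower bound $c\e^{-1/(1-\mu)}$ does not match the upper bound. For $n=3$, $\mu\le1$ and
flows which are not irrotational, we obtain a lower bound of $T(\e)$ but do not decide
whether $T(\e)$ is finite. We do show that an isentropic flow with vorticity cannot then
have a velocity gradient which is integrable over all time. In this sense the condition
$\mu>1$ is optimal in three dimensions as well.

Let us describe the method. In \cite{IKTW} the damping is removed by the Liouville factor
$(1+t)^{\mu/2}$, and the solution is measured by powers of $\tau_\pm\sim t\pm|x|+2k$.
The point-wise iteration used there is not available for a quasilinear system. We use similar
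weights in the energy, multiplying the solution by
$(\tau_+/\tau_-)^{\mu/2}$. With this choice, the friction and the flux through the level
sets of the weight add up to a perfect square; see (\ref{square}). This gives the full
decay of sound waves at the top order, without a potential for $u$. Inside the cone any
small extra decay is enough, and it keeps the vorticity and the entropy in a fixed ball.

Several ingredients come from elsewhere. Weights in $t-|x|$ in the energy go back to
Alinhac \cite{A01}. The weighted derivative estimates and the use of the localization of
the vorticity follow Klainerman and Sideris \cite{KS} and Sideris \cite{S97}. The interior
decay comes from a compensating term in the manner of Shizuta and Kawashima \cite{SK}. The
modified vorticity is that of M\'etivier and Schochet \cite{MS}. For the blow-up we use the
convexity argument of \cite{S85}, the test function of Yordanov and Zhang \cite{YZ} and, as
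in \cite{IKTW}, the slicing method of Agemi, Kurokawa and Takamura \cite{AKT}.

Section 2 contains three theorems, which give (\ref{goal1}) and (\ref{goal2}), and the basic
lemmas. The existence results are proved in Section 3, and the blow-up result in Section 4.

\section{Theorems and preliminaries}

We fix $k\ge1$ such that
\begin{equation}\label{supp}
\operatorname{supp}(\rho_0,u_0,s_0)\subset\{x\in\R^n:|x|\le k\}.
\end{equation}
For vector fields we write $(\curl v)_{ij}=\p_iv_j-\p_jv_i$ and
$(v\wedge w)_{ij}=v_iw_j-v_jw_i$. Positive constants $C,c,\e_0$ may depend on
$n,\mu,\gamma,k,\rho_0,u_0,s_0$, but never on $\e$ or on time.

\begin{thm}\label{T1}
Let $n=2,3$ and $\mu>1$. There are $\e_0>0$ and $\nu>1$ such that $T(\e)=\infty$ for
$0<\e\le\e_0$. Moreover, $s$ and $\curl u$ are supported in $\{|x|\le k+1\}$ for all time,
and
\[
\|(P-\gamma^{-1},u)(\cdot,t)\|_{W^{3,\infty}(\R^n)}\le C\e(1+t)^{-\nu}.
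\]
\end{thm}

For weaker friction, the size of the vortical part of the flow matters. Put
\[
\e_*:=\left\{
\begin{array}{ll}
\e&\mbox{if}\ \curl u_0\not\equiv0,\\
\e^2&\mbox{if}\ \curl u_0\equiv0\ \mbox{and}\ s_0\not\equiv0,\\
0&\mbox{if}\ \curl u_0\equiv0\ \mbox{and}\ s_0\equiv0.
\end{array}
\right.
\]

\begin{thm}\label{T2}
Let $n=2,3$ and $0<\mu\le1$. There is $\e_0>0$ such that, for $0<\e\le\e_0$,
\[
T(\e)\ge\left\{
\begin{array}{ll}
\exp(c\e^{-1})&\mbox{if}\ n=2,\ \mu=1,\\
c(\e^2+\e_*)^{-1/(1-\mu)}&\mbox{if}\ n=2,\ \mu<1,\\
\exp(c\e_*^{-1})&\mbox{if}\ n=3,\ \mu=1,\\
c\e_*^{-1/(1-\mu)}&\mbox{if}\ n=3,\ \mu<1.
\end{array}
\right.
\]
\end{thm}

When $n=3$ and $\e_*=0$, this means $T(\e)=\infty$, which is the result of \cite{HY,HWY}.
For the upper bounds, let $\phi(x):=\int_{S^1}e^{x\cdot\xi}dS_\xi$.

\begin{thm}\label{T3}
Let $n=2$ and $0<\mu\le1$. Suppose that
\[
s_0\ge0,\qquad\int_{\R^2}\rho_0\phi\,dx>0,\qquad\int_{\R^2}u_0\cdot\nabla\phi\,dx>0.
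\]
There is $\e_0>0$ such that, for $0<\e\le\e_0$,
\[
T(\e)\le\left\{
\begin{array}{ll}
\exp(C\e^{-1})&\mbox{if}\ \mu=1,\\
C\e^{-2/(1-\mu)}&\mbox{if}\ \mu<1.
\end{array}
\right.
\]
\end{thm}

These hypotheses do not restrict the divergence-free part of $u_0$.

{\it In the rest of the paper we write $t$ in place of $1+t$}, so that the data are given
at $t=1$. Set
\[
\kappa:=\frac{\gamma-1}2,\quad b:=(\gamma P)^{\kappa/\gamma},\quad
\theta:=\frac{b-1}\kappa,\quad a:=e^{-s/\gamma},\quad D:=\p_t+u\cdot\nabla.
\]
Then (\ref{IVP}) becomes the symmetric hyperbolic system
\begin{equation}\label{sym}
D\theta+b\dv u=0,\qquad a\Big(Du+\frac\mu tu\Big)+b\nabla\theta=0,\qquad Ds=0.
\end{equation}
We use two standard facts; see \cite{Majda} and \cite{S85}. The smooth solution is unique,
and can be continued as long as $(\theta,u,s)$ is bounded in $W^{1,\infty}$ and $b$ is
bounded away from zero. Also, $(\theta,u,s)(\cdot,t)$ is supported in
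$K_t:=\{|x|\le t+k-1\}$.

Since $Da=0$, the second equation says that $D(au)+\mu au/t$ is a gradient. Taking the
curl, we find that $\omega:=\curl(au)$ satisfies
\begin{equation}\label{vort}
D\omega_{ij}+\frac\mu t\omega_{ij}+\sum_l(\omega_{lj}\p_iu_l+\omega_{il}\p_ju_l)
=\frac12(\nabla a\wedge\nabla|u|^2)_{ij}.
\end{equation}
The usual vorticity is recovered by
\begin{equation}\label{curlu}
\curl u=a^{-1}\omega+\gamma^{-1}\nabla s\wedge u.
\end{equation}
A first consequence of (\ref{vort}) is the optimality mentioned in the introduction.

\begin{prop}\label{P}
If $s_0\equiv0$, then, as long as the solution exists,
\[
\exp\Big(2\int_1^t\|\nabla u\|_{L^\infty}dt'\Big)
\ge1+\e\|\curl u_0\|_{L^\infty}\int_1^t(t')^{-\mu}dt'.
\]
In particular, the conclusion of Theorem \ref{T1} fails for $\mu\le1$ whenever
$s_0\equiv0$ and $\curl u_0\not\equiv0$.
\end{prop}
\pf
Let $L(t)=\int_1^t\|\nabla u\|_{L^\infty}dt'$. Integration of (\ref{vort}) along particle
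paths gives
\[
2L'\ge\|\curl u\|_{L^\infty}\ge\e\|\curl u_0\|_{L^\infty}t^{-\mu}e^{-2L}.
\]
Multiply by $e^{2L}$ and integrate.
\qed

Next we introduce the weights
\[
\tau:=t+k,\quad\tau_\pm:=\tau\pm|x|,\quad y:=\frac x\tau,\quad
W:=\frac{\tau^2}{\tau_+\tau_-}=\frac1{1-|y|^2},
\]
and the ball $\B:=\{|x|<k+1\}$. In $K_t$ we have
\[
|x|\le kt,\qquad1\le\tau_-\le(k+1)t,\qquad
\max\Big\{1,\frac{t}{2\tau_-}\Big\}\le W\le\frac{\tau}{\tau_-},\qquad
|\nabla W|\le\frac{2W}{\tau_-}.
\]
In $K_t\cap\B$ we have $\tau_-\ge\max\{1,t-1\}$, and hence
\begin{equation}\label{inB}
\tau_-\ge t/2,\qquad W\le C.
\end{equation}

Let $\Gamma$ stand for any of
\[
\p_i,\qquad\Omega_{ij}=x_i\p_j-x_j\p_i,\qquad S=t\p_t+x\cdot\nabla.
\]
On vector and matrix fields we let the rotations act as Lie derivatives. This differs from
the componentwise action by a constant linear map. For a word $\alpha$ of length $|\alpha|$
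in these operators, put
\[
h^\alpha:=\Gamma^\alpha h,\qquad|h|_j:=\sum_{|\alpha|\le j}|h^\alpha|.
\]
Let $\widehat\Gamma=\Gamma+1$ if $\Gamma=S$, and $\widehat\Gamma=\Gamma$ otherwise. If $\p$
is one of $\p_t,\nabla,\dv,\curl$, then
\begin{equation}\label{comm}
\widehat\Gamma\p h=\p\Gamma h,\qquad\widehat\Gamma(h/t)=(\Gamma h)/t,\qquad
\widehat\Gamma(h_1\p h_2)=(\Gamma h_1)\p h_2+h_1\p\Gamma h_2.
\end{equation}
The symbol $\|\cdot\|$ denotes the norm of $L^2(\R^n)$.

The first lemma is a variant of the estimates in \cite{KS,S97}.

\begin{lem}\label{L:KS}
If $\vartheta_t+\dv v=f$ and $v_t+\mu v/t+\nabla\vartheta=g$, then we have in $K_t$
\[
\tau_-(|\dv v|+|\nabla\vartheta|)\le CQ,\qquad
Q:=|(\vartheta,v)|_1+t|f|+t|g|+|x||\curl v|.
\]
\end{lem}
\pf
Substitute the equations into $S\vartheta$ and $Sv$, and use the componentwise identity
\[
(x\cdot\nabla)v_j=x_j\dv v+\sum_i\Omega_{ij}v_i+\sum_ix_i(\curl v)_{ij}.
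\]
The result is
\[
t\dv v-x\cdot\nabla\vartheta=O(Q),\qquad t\nabla\vartheta-x\dv v=O(Q).
\]
Eliminating $\nabla\vartheta$ gives $(t^2-|x|^2)\dv v=O(tQ)$. Since
$\tau_-\le|t-|x||+k$ and $|\dv v|\le CQ$, the bound for $\dv v$ follows. The bound for
$\nabla\vartheta$ follows on multiplying the second relation by $\tau_-/t$.
\qed

\begin{lem}\label{L:Sob}
Let $\lambda\ge0$, and let $h$ be a smooth function supported in $K_t$. For $x\in K_t$ with
$|x|\ge\tau/2$, we have
\[
t^{n-1}\tau_-W^\lambda|h(x)|^2\le C\sum_{|\alpha|\le2}\int_{|x|\ge\tau/2}
W^\lambda\big(|\Omega^\alpha h|^2+\tau_-^2|\nabla\Omega^\alpha h|^2\big)dx.
\]
\end{lem}
\pf
We have
$|\p_r(\tau_-W^\lambda h^2)|\le CW^\lambda(h^2+\tau_-^2|\p_rh|^2)$, where $r=|x|$.
Integrate this from $r$ to $\tau$, with $\Omega^\alpha h$ in place of $h$. Then integrate
over $S^{n-1}$ and use $H^2(S^{n-1})\subset L^\infty(S^{n-1})$.
\qed

\begin{lem}\label{L:dc}
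Let $(\vartheta,v)$ be smooth and supported in $K_t$, and let $\curl v$ be supported in
$\B$. For $\lambda\ge0$,
\begin{equation}\label{ext}
\|W^{\lambda/2}\tau_-\nabla v\|_{L^2(|x|\ge\tau/2)}
\le C\|W^{\lambda/2}(\tau_-|\dv v|+|v|)\|+C\|\curl v\|.
\end{equation}
If $\B'$ is a ball of radius $k+1$ with center in $\{|x|\le\tau/2\}$, then
\begin{equation}\label{int}
\|(\vartheta,v)\|_{H^1(\B')}\le C\|\curl v\|+Ct^{-1}(\log2t)^{1/2}X,
\end{equation}
where $X:=\|(\vartheta,v)\|+\|\tau_-\dv v\|+\|\tau_-\nabla\vartheta\|$.
\end{lem}
\pf
For a compactly supported field $w$ we have
\begin{equation}\label{dc}
\|\nabla w\|^2=\|\dv w\|^2+\tfrac12\|\curl w\|^2.
\end{equation}
Let $\chi$ be a smooth function with $\chi(y)=0$ for $|y|\le1/4$ and $\chi(y)=1$ for
$|y|\ge1/2$. The function $\chi(y)\tau_-W^{\lambda/2}$ has gradient $O(W^{\lambda/2})$. It is
bounded in $K_t\cap\B$, because it vanishes there if $\tau\ge4(k+1)$. Applying (\ref{dc}) to
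its product with $v$, we get (\ref{ext}).

For $\tau\le8(k+1)$, (\ref{int}) follows directly from (\ref{dc}). Otherwise
$\B'\subset\{|y|\le5/8\}$. Take a smooth $\zeta=\zeta(y)$ which equals $1$ on this set and
vanishes for $|y|\ge3/4$. Then
\[
|\nabla(\zeta\vartheta)|+|\dv(\zeta v)|+|\curl(\zeta v)|\le C|\curl v|+h,
\qquad\|h\|\le Ct^{-1}X,
\]
with $h\ge0$ supported in $\{|x|\le\tau\}$. Hence (\ref{dc}) bounds the gradients in
(\ref{int}). The fundamental solution of $\Delta$ gives
\[
|\zeta\vartheta|+|\zeta v|\le C|x|^{1-n}*(|\curl v|+h).
\]
The part of the kernel in $|x|\le1$ is integrable, so it is bounded on $L^2$. The part in
$1\le|x|\le2\tau$ is at most $1$, and its $L^2$ norm is at most $C(\log2t)^{1/2}$. Its
contribution is therefore bounded point-wise by
$C\|\curl v\|_{L^1}+C(\log2t)^{1/2}\|h\|$. The rest of the kernel does not contribute on
$\B'$. Since $\|\curl v\|_{L^1}\le C\|\curl v\|$, we obtain (\ref{int}).
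\qed

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

Throughout this section $n=2,3$ and $\mu>0$. Put $U:=(\theta,u)$. For $0\le\lambda\le\mu$,
define
\[
E_\lambda:=\|W^{\lambda/2}|U|_6\|,\qquad
Z_\lambda:=\sum_{|\alpha|\le5}\|W^{\lambda/2}\tau_-(|\dv u^\alpha|+|\nabla\theta^\alpha|)\|.
\]
We also use
\[
N_u:=\sum_{|\alpha|\le5}\|u^\alpha\|_{H^1(\B)},\quad
N_s:=\sum_{|\alpha|\le5}\|s^\alpha\|_{H^1(\R^n)},\quad
N_\omega:=\sum_{|\alpha|\le5}\|\omega^\alpha\|,
\]
and
\[
m(t):=\||U|_3\|_{L^\infty(\R^n)}+N_u.
\]
At $t=1$, time derivatives are computed from (\ref{sym}), so all these quantities are at
most $C\e$. Moreover,
\begin{equation}\label{init}
N_\omega(1)\le C\e_*.
\end{equation}
Indeed, if $\curl u_0\equiv0$, then $\omega=\nabla a\wedge u$ at $t=1$. This is $O(\e^2)$
with all its space derivatives, and (\ref{vort}) gives the same bound for its time
derivatives. If also $s_0\equiv0$, then $\omega\equiv0$.

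We assume that the solution exists on $[1,T)$ and satisfies
\begin{equation}\label{H}
t\,m(t)+\int_1^tm(t')dt'+E_0(t)+N_s(t)\le\eta\qquad(1\le t<T).
\end{equation}
Here $\eta\in(0,1)$ is a small constant, independent of $\e$ and $T$, which is fixed in the
following five lemmas. The constants $C$ do not depend on $\eta$. In particular, we may
assume that $1/2\le a,b\le2$.

By (\ref{H}), no particle moves farther than $\eta$. In view of $Ds=0$, (\ref{vort}) and
(\ref{curlu}), it follows that
\begin{equation}\label{local}
s,\ \omega\ \mbox{and}\ \curl u\ \mbox{are supported in}\ \{|x|\le k+\eta\}\subset\B.
\end{equation}
The $\p_i$ are among the operators $\Gamma$, and $H^2(\B)\subset L^\infty(\B)$. Thus
\begin{equation}\label{sup}
\||u|_4\|_{L^\infty(\B)}\le CN_u,\qquad\||s|_4\|_{L^\infty}\le CN_s,\qquad
\||\omega|_3\|_{L^\infty}\le CN_\omega.
\end{equation}
Below, $\sum_{\beta+\beta'=\alpha}$ runs over all splittings of the word $\alpha$ into two
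complementary subwords. Let
\[
\sigma:=(a^{-1}-1)b,
\]
which is also supported in $\B$.

\begin{lem}\label{L:s}
Under (\ref{H}), we have $N_s\le C\e$ and
\begin{equation}\label{s6}
\||s|_6\|+\||a^{\pm1}-1|_6\|+\||\sigma|_6\|\le CN_s.
\end{equation}
\end{lem}
\pf
By (\ref{comm}),
\begin{equation}\label{salpha}
\p_ts^\alpha=-\sum_{\beta+\beta'=\alpha}u^\beta\cdot\nabla s^{\beta'}.
\end{equation}
For $|\alpha|\le5$, the functions $\p_ts^\alpha$, $Ds^\alpha$ and $D\nabla s^\alpha$ are
therefore sums of products of the form
\[
u^\beta\nabla s^{\beta'},\qquad\nabla u^\beta\nabla s^{\beta'},\qquad
u^\beta\nabla^2s^{\beta'}\ \ (|\beta|\ge1),
\]
with $|\beta|+|\beta'|\le5$. In each product, one factor can be estimated by (\ref{sup}) and
the other in $L^2(\B)$. So the $L^2$ norm of each is at most $CN_uN_s$. We now use the
transport estimate
\begin{equation}\label{transport}
\frac d{dt}\|h\|\le Cm\|h\|+\Big\|Dh+\frac{\mu'}th\Big\|-\frac{\mu'}t\|h\|
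\qquad(\mu'\ge0),
\end{equation}
with $\mu'=0$. It gives $N_s'\le CmN_s$, and hence $N_s\le C\e$.

For $|\alpha|\le5$, (\ref{local}) implies
\[
\|\Gamma s^\alpha\|\le C\|\nabla s^\alpha\|+t\|\p_ts^\alpha\|\le C(1+tN_u)N_s\le CN_s.
\]
This bounds $|s|_6$. By the chain rule, the other functions in (\ref{s6}) are dominated by
sums of products of factors $s^\beta$ and $\theta^\beta$ of total order at most $6$, each
product containing at least one $s^\beta$. At most one factor has order greater than $3$.
So (\ref{sup}) and (\ref{H}) yield (\ref{s6}).
\qed

Applying $\widehat\Gamma^\alpha$ to (\ref{sym}), with the second equation divided by $a$, we
get
\begin{equation}\label{lin}
\p_t\theta^\alpha+\dv u^\alpha=f_\alpha,\qquad
\p_tu^\alpha+\frac\mu tu^\alpha+\nabla\theta^\alpha=g_\alpha,
\end{equation}
where
\begin{align*}
f_\alpha&:=-\sum_{\beta+\beta'=\alpha}
\big(u^\beta\cdot\nabla\theta^{\beta'}+\kappa\theta^\beta\dv u^{\beta'}\big),\\
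g_\alpha&:=-\sum_{\beta+\beta'=\alpha}
\big(u^\beta\cdot\nabla u^{\beta'}+(\kappa\theta^\beta+\sigma^\beta)\nabla\theta^{\beta'}\big).
\end{align*}
Let $F_\alpha$ and $G_\alpha$ be the same sums with the term $|\beta|=0$ left out. Then
\begin{equation}\label{quasi}
D\theta^\alpha+b\dv u^\alpha=F_\alpha,\qquad
D(au^\alpha)+\frac\mu tau^\alpha+b\nabla\theta^\alpha=aG_\alpha.
\end{equation}

\begin{lem}\label{L:Z}
Under (\ref{H}) with small $\eta$, we have $Z_\lambda\le CE_\lambda$ for
$0\le\lambda\le\mu$. Moreover, for $|\alpha|\le6$,
\begin{equation}\label{FG}
|F_\alpha|+|G_\alpha|\le Cm|U|_6+CH,
\end{equation}
where $H\ge0$ is supported in $\B$ and $\|H\|\le C\eta t^{-1}E_0$.
\end{lem}
\pf
Let $H$ be the sum of $|\sigma^\beta||\nabla\theta^{\beta'}|$ over $|\beta|+|\beta'|\le6$,
$|\beta'|\le5$. In each term, either $|\beta|\le4$ or $|\beta'|\le1$. The Sobolev inequality
in $\B$, (\ref{s6}) and (\ref{inB}) give
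\[
\|H\|\le CN_s\sum_{|\alpha|\le5}\|\nabla\theta^\alpha\|_{L^2(\B)}\le C\eta t^{-1}Z_0.
\]
The other terms of $F_\alpha,G_\alpha$ with $|\alpha|\le6$, and of $f_\alpha,g_\alpha$ with
$|\alpha|\le5$, are products of two derivatives of $U$. Their orders are at most $6$, with
sum at most $7$, so one of the orders is at most $3$. This proves the point-wise bound
(\ref{FG}), and the same bound for $|f_\alpha|+|g_\alpha|$ when $|\alpha|\le5$.

Now apply Lemma \ref{L:KS} to (\ref{lin}) with $|\alpha|\le5$. We have $tm\le1$, and
$|x||\curl u^\alpha|\le C|U|_6$ by (\ref{local}). Together with (\ref{inB}), this yields
\[
Z_\lambda\le CE_\lambda+Ct\|H\|\le CE_\lambda+C\eta Z_0.
\]
Since $Z_0\le Z_\lambda$, the last term is absorbed. The case $\lambda=0$ then gives the
bound of $\|H\|$.
\qed

For a word with $|\alpha|\le6$, we write $(\vartheta,v)=(\theta^\alpha,u^\alpha)$ and
$e_\alpha:=\vartheta^2+a|v|^2$. From (\ref{quasi}) and $Da=0$,
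\begin{equation}\label{energy}
\p_te_\alpha+\dv(e_\alpha u+2b\vartheta v)=-\frac{2\mu}ta|v|^2+R_\alpha,
\end{equation}
where
$R_\alpha=e_\alpha\dv u+2\vartheta v\cdot\nabla b+2\vartheta F_\alpha+2av\cdot G_\alpha$.
By (\ref{FG}),
\begin{equation}\label{R}
|R_\alpha|\le Cm|U|_6^2+CH|U|_6.
\end{equation}
We use (\ref{energy}) twice. The first use gives a weak decay in the whole space.

\begin{lem}\label{L:E0}
There is $\delta=\delta(n,\mu,k)\in(0,1]$ such that $E_0\le C\e t^{-\delta}$ under (\ref{H})
with small $\eta$.
\end{lem}
\pf
Let $M:=\nabla(t^{-2}-\Delta)^{-1}$. Its symbol is $it^2\xi/(1+t^2|\xi|^2)$, so the
operators $t^{-1}M$, $\p_tM$ and $\p_jM$ have norm at most $1$ on $L^2$. Put
\[
I_\alpha:=t^{-1}\langle av,M\vartheta\rangle,\qquad\mbox{so that}\quad
|I_\alpha|\le2\|v\|\|\vartheta\|.
\]
We rewrite (\ref{quasi}) as
\begin{align*}
\vartheta_t+\dv v&=-\dv(\vartheta u+\kappa\theta v)
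+\big[F_\alpha+\vartheta\dv u+\kappa v\cdot\nabla\theta\big],\\
(av)_t+\frac\mu tav+\nabla\vartheta&=-\sum_j\p_j(u_jav)-\nabla(\kappa\theta\vartheta)
+\big[aG_\alpha+av\dv u+\kappa\vartheta\nabla\theta\big].
\end{align*}
By (\ref{H}) and (\ref{FG}), the brackets have $L^2$ norm at most $C\eta t^{-1}E_0$. The
other terms on the right are first derivatives of functions of norm at most $C\eta E_0$.
The bounds for $M$ therefore give
\[
tI_\alpha'\le-\langle\nabla\vartheta,M\vartheta\rangle
+C\|v\|(\|v\|+\|\vartheta\|)+C\eta E_0^2.
\]
Since $\vartheta$ is supported in $K_t$, its unitary Fourier transform satisfies
$|\widehat\vartheta|\le Ct^{n/2}\|\vartheta\|$. Hence there is $c_0=c_0(n,k)>0$ such that at
least half of $\|\vartheta\|^2$ comes from $|\xi|\ge c_0/t$. Consequently
\[
\langle\nabla\vartheta,M\vartheta\rangle
=\int\frac{t^2|\xi|^2}{1+t^2|\xi|^2}|\widehat\vartheta|^2d\xi\ge2c_1\|\vartheta\|^2
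\]
with some $c_1=c_1(n,k)>0$, and
\[
tI_\alpha'\le-c_1\|\vartheta\|^2+C_1\|v\|^2+C\eta E_0^2,\qquad C_1=C_1(n,\mu,k).
\]
On the other hand, (\ref{energy}) and (\ref{R}) imply
\[
t\frac d{dt}\int e_\alpha dx\le-\mu\|v\|^2+C\eta E_0^2.
\]
Take $c_2:=\min\{1/4,\mu/(2C_1)\}$. Then
\[
{\mathcal E}:=\sum_{|\alpha|\le6}\Big(\int e_\alpha dx+c_2I_\alpha\Big)
\]
is comparable to $E_0^2$. If $\eta$ is small, it satisfies
$t{\mathcal E}'\le-2\delta{\mathcal E}$ for some $\delta=\delta(n,\mu,k)\in(0,1]$.
Integration finishes the proof.
\qed

The second use gives the full decay near the cone. It is the central estimate of the paper.

\begin{lem}\label{L:Emu}
Under (\ref{H}) with small $\eta$, we have $E_\mu\le C\e$.
\end{lem}
\pf
Put $w:=W^\mu$ and $q:=2\mu W^{\mu+1}/\tau$. Then
\[
w_t=-q|y|^2,\qquad\nabla w=qy,\qquad\frac{2\mu w}\tau=q(1-|y|^2),\qquad
q\le\frac{2\mu w}{\tau_-}.
\]
The first three relations give the identity
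\begin{equation}\label{square}
w_te_\alpha+2\vartheta v\cdot\nabla w-\frac{2\mu}\tau wa|v|^2
=-q|v-\vartheta y|^2-q(a-1)|v|^2.
\end{equation}
Multiply (\ref{energy}) by $w$ and integrate. There is no boundary term, since $U$ vanishes
for $\tau_-\le1$. Using $1/t\ge1/\tau$, $b=1+\kappa\theta$ and (\ref{square}), we get
\[
\frac d{dt}\int we_\alpha dx\le\int\Big\{q|a-1||v|^2
+q\,|e_\alpha u+2\kappa\theta\vartheta v|+w|R_\alpha|\Big\}dx.
\]
The first term is supported in $\B$, where $q\le C/t$ by (\ref{inB}). The second is at most
$Cmw|U|_6^2$, because $\tau_-\ge1$. For the third we use (\ref{R}) and $w\le C$ in
$K_t\cap\B$. Summing over $\alpha$ and applying Lemma \ref{L:E0}, we obtain
\[
\frac d{dt}\sum_{|\alpha|\le6}\int we_\alpha dx
\le CmE_\mu^2+Ct^{-1}E_0^2\le CmE_\mu^2+C\e^2t^{-1-2\delta}.
\]
The sum under the derivative is comparable to $E_\mu^2$, and $\int_1^Tm\,dt\le1$. Gronwall's
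inequality gives the assertion.
\qed

It remains to estimate the vorticity and the solution inside the cone. Define
\[
\nu:=\mu\quad\mbox{if}\ \mu\le1,\qquad
\nu:=1+\frac\delta2\Big(1-\frac1\mu\Big)\quad\mbox{if}\ \mu>1.
\]
In both cases $\nu\le\mu$ and $\nu\le1+\delta/2$.

\begin{lem}\label{L:in}
Under (\ref{H}) with small $\eta$, we have
\[
N_u+\||U|_3\|_{L^\infty(|x|\le\tau/2)}\le C\e_*t^{-\nu}+C\e t^{-1-\delta/2}.
\]
\end{lem}
\pf
By (\ref{comm}), (\ref{curlu}), (\ref{sup}) and (\ref{s6}),
\[
\sum_{|\alpha|\le5}\|\curl u^\alpha\|\le CN_\omega+CN_sN_u\le CN_\omega+C\eta N_u.
\]
Apply (\ref{int}) to $U^\alpha$ with $|\alpha|\le5$. By Lemmas \ref{L:Z} and \ref{L:E0}, we
have $X\le CE_0\le C\e t^{-\delta}$. We first take $\B'=\B$ and absorb the term
$C\eta N_u$. Then we take an arbitrary $\B'$ and use the Sobolev inequality. This gives
\begin{equation}\label{Nu}
N_u+\||U|_3\|_{L^\infty(|x|\le\tau/2)}\le CN_\omega+C\e t^{-1-\delta/2}.
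\end{equation}

Next apply $\widehat\Gamma^\alpha$ to (\ref{vort}), with $|\alpha|\le5$. Then
$D\omega^\alpha+\mu\omega^\alpha/t$ is a sum of products of the form
\[
u^\beta\nabla\omega^{\beta'}\ \ (|\beta|\ge1),\qquad
\nabla u^\beta\,\omega^{\beta'},\qquad
u^\beta\,\nabla u^{\beta'}\,\nabla a^{\beta''},
\]
where the lengths of the words in each product add up to at most $5$. All these products
are supported in $\B$. In each of them, all factors but one can be estimated in
$L^\infty(\B)$, by (\ref{sup}) or by (\ref{s6}) and the Sobolev inequality. Hence
(\ref{transport}) with $\mu'=\mu$ yields
\[
N_\omega'+\frac\mu tN_\omega\le CmN_\omega+CN_sN_u^2.
\]
From (\ref{Nu}) and $N_u\le m$ we get
$N_u^2\le CmN_\omega+C\e^2t^{-2-\delta}$. Also $\e^2N_s\le C\e_*$, since $N_s\le C\e$ in
general and $N_s\equiv0$ if $s_0\equiv0$. Therefore
\[
(t^\nu N_\omega)'\le Cm\,t^\nu N_\omega+C\e_*t^{-1-\delta/2}.
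\]
Gronwall's inequality and (\ref{init}) give $N_\omega\le C\e_*t^{-\nu}$. We insert this into
(\ref{Nu}).
\qed

\noindent{\bf Proof of Theorem \ref{T1} and Theorem \ref{T2}.}
Fix $\eta$ so that the five lemmas above hold, and assume (\ref{H}). Apply Lemma \ref{L:Sob}
to the components of $U^\alpha$ with $|\alpha|\le3$. The right-hand side involves
$U^\beta$ and $\nabla U^\beta$ with $|\beta|\le5$, and is at most $CE_\lambda^2$ by
(\ref{ext}) and Lemma \ref{L:Z}. Thus, for $0\le\lambda\le\mu$,
\[
|U|_3\le Ct^{-(n-1)/2}\tau_-^{-1/2}W^{-\lambda/2}E_\lambda\qquad(|x|\ge\tau/2).
\]
We choose $\lambda=\min\{\mu,1\}$. Then $\tau_-W^\lambda\ge(\tau_-W)^\lambda\ge ct^\lambda$.
If $\mu\le1$, we have $E_\lambda\le C\e$ by Lemma \ref{L:Emu}. If $\mu>1$, H\"older's
inequality and Lemmas \ref{L:E0} and \ref{L:Emu} give
\[
E_1\le E_\mu^{1/\mu}E_0^{1-1/\mu}\le C\e t^{-\delta(1-1/\mu)}.
\]
Hence $|U|_3\le C\e t^{-\nu'}$ for $|x|\ge\tau/2$, where
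\[
\nu':=\frac{n-1+\mu}2\quad\mbox{if}\ \mu\le1,\qquad\nu':=\nu\quad\mbox{if}\ \mu>1.
\]
Combining this with Lemma \ref{L:in}, we arrive at
\begin{equation}\label{m}
m(t)\le C\big(\e t^{-\nu'}+\e_*t^{-\nu}+\e t^{-1-\delta/2}\big).
\end{equation}

For $p>0$, let $\Lambda_p(T):=1+\int_1^Tt^{-p}dt$. Note that $t^{1-p}\le\Lambda_p(t)$.
By (\ref{m}) and Lemmas \ref{L:s} and \ref{L:E0}, the left-hand side of (\ref{H}) is at
most
\[
C_2\big(\e\Lambda_{\nu'}(T)+\e_*\Lambda_\nu(T)\big),
\]
with $C_2$ independent of $\e$ and $T$. For small $\e$, (\ref{H}) holds strictly at $t=1$,
and it implies the bounds needed to continue the solution. By continuity, the solution
exists and satisfies (\ref{H}) on $[1,T)$ whenever
\begin{equation}\label{cond}
C_2\big(\e\Lambda_{\nu'}(T)+\e_*\Lambda_\nu(T)\big)\le\eta/2.
\end{equation}

If $\mu>1$, then $\nu=\nu'>1$, and (\ref{cond}) holds with $T=\infty$ for small $\e$. The
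other assertions of Theorem \ref{T1} follow from (\ref{local}) and (\ref{m}), because $P$ is
a smooth function of $\theta$.

Let $\mu\le1$. If $n=3$, then $\nu'>1$, and (\ref{cond}) holds as long as
$\e_*\Lambda_\mu(T)\le c$. If $n=2$ and $\mu=1$, it holds as long as $\e(1+\log T)\le c$. If
$n=2$ and $\mu<1$, it holds as long as $\e T^{(1-\mu)/2}+\e_*T^{1-\mu}\le c$. These
conditions give the four bounds in Theorem \ref{T2}.
\qed

\section{Proof of Theorem \ref{T3}}

Suppose that the smooth solution exists on $[1,T)$. The function $\phi$ is positive and
convex, satisfies $\Delta\phi=\phi$, and is comparable to $e^{|x|}(1+|x|)^{-1/2}$. So
$\Phi(t):=\int_{|x|\le\tau}\phi\,dx$ is comparable to $e^tt^{1/2}$. Set
\[
J(t):=\int_{\R^2}(\rho-1)\phi\,dx.
\]
Then $J'=\int\rho u\cdot\nabla\phi\,dx$. For small $\e$, the hypotheses give
$c\e\le J(1)\le C\e$ and $J'(1)\ge0$. The momentum equation yields
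\[
J''+\frac\mu tJ'=\int\Big\{\sum_{i,j}\rho u_iu_j\p_i\p_j\phi+(P-\gamma^{-1})\phi\Big\}dx
\ge\int\frac{\rho^\gamma-1}\gamma\,\phi\,dx,
\]
since $\phi$ is convex and $s\ge0$. The function
\[
\Psi(z):=\frac{(1+z)^\gamma-1}\gamma-z
\]
is convex and non-negative on $[-1,\infty)$. For $z\ge0$ it satisfies
$\Psi(z)\ge c\min\{z^2,z^p\}$, where $p:=\min\{\gamma,2\}$. By Jensen's inequality on
$\{|x|\le\tau\}$,
\begin{equation}\label{J}
J''+\frac\mu tJ'-J\ge\Phi\,\Psi(J/\Phi)\ge0.
\end{equation}

Let $\ell$ solve $\ell''+\mu\ell'/t=\ell$ with $\ell(1)=1$ and $\ell'(1)=0$. It is positive
and increasing. Its Liouville transform $z=t^{\mu/2}\ell$ satisfies
\[
z''=\Big(1-\frac{\mu(2-\mu)}{4t^2}\Big)z,
\]
so $z/\sqrt t$ is a combination of the modified Bessel functions of order $(1-\mu)/2$.
Since $z$ does not decay, their asymptotics show that $\ell$ is comparable to
$e^tt^{-\mu/2}$.

Put $Y:=J/\ell$ and $d:=(1+\mu)/2\le1$. By (\ref{J}),
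\[
(t^\mu\ell^2Y')'\ge t^\mu\ell\,\Phi\,\Psi(\ell Y/\Phi)\ge0,\qquad
Y(1)=J(1),\quad Y'(1)\ge0.
\]
Hence $Y$ is positive and non-decreasing. The functions $t^\mu\ell^2$, $t^\mu\ell\Phi$ and
$\ell/\Phi$ are comparable to $e^{2t}$, $e^{2t}t^d$ and $t^{-d}$, respectively. Thus
\[
(t^\mu\ell^2Y')'\ge ce^{2t}t^{-d}\min\{Y^2,Y^p\}.
\]
Integrating twice, we find $c_3>0$ such that
\begin{equation}\label{frame}
Y(t)\ge Y(1)+c_3\int_1^t\min\{1,t-t'\}\,(t')^{-d}\min\{Y(t')^2,Y(t')^p\}\,dt'.
\end{equation}

We now slice the time axis. Let $Y_j:=2^jY(1)$, $h_j:=(j+1)^{-2}$ and $t_0:=1$. Given
$t_j$, define $\bar t_j$ and $t_{j+1}$ by
\[
\int_{t_j}^{\bar t_j}t^{-d}dt=\frac{2Y_j}{c_3h_j\min\{Y_j^2,Y_j^p\}},\qquad
t_{j+1}:=\bar t_j+h_j.
\]
This is possible because $d\le1$. Suppose that $Y(t_j)\ge Y_j$ and $t_{j+1}<T$. Use
(\ref{frame}) at $t=t_{j+1}$, keeping only the integral over $[t_j,\bar t_j]$. There
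$t-t'\ge h_j$ and $Y\ge Y_j$, so we get $Y(t_{j+1})\ge2Y_j=Y_{j+1}$. By induction,
$Y(t_j)\ge Y_j$ whenever $t_j<T$.

The limit $t_\infty:=\lim_{j\to\infty}t_j$ satisfies
\[
\int_1^{t_\infty}t^{-d}dt\le\sum_{j\ge0}h_j
+C\sum_{j\ge0}(j+1)^2\max\{Y_j^{-1},Y_j^{1-p}\}\le C\e^{-1},
\]
because $1<p\le2$. In particular, $t_\infty$ is finite. If $T>t_\infty$, then
$Y(t_\infty)\ge Y_j$ for every $j$, which is absurd. Therefore $T\le t_\infty$. The last
display gives $t_\infty\le\exp(C\e^{-1})$ for $\mu=1$, and
$t_\infty\le C\e^{-2/(1-\mu)}$ for $\mu<1$.
\qed

\end{document}
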